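\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[hmargin={25mm,25mm},vmargin={25mm,25mm}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newtheorem*{notation}{Notation}
\newcommand\m[1]{\begin{pmatrix}#1\end{pmatrix}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\hx}{\mathsf{x}}
\newcommand{\hy}{\mathsf{y}}
\newcommand{\hz}{\mathsf{z}}
\newcommand{\hw}{\mathsf{w}}
\newcommand{\hT}{\mathsf{t}}
\newcommand{\hE}{\mathsf{E}}
\newcommand{\W}{\mathcal{W}}
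\newcommand{\LL}{\mathcal{L}}
\newcommand{\ph}{\tilde\phi_1}
\newcommand{\vp}{\varpi}
\newcommand{\vb}{\overline{\varpi}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}
\title[Euler factors and residue term of a Rankin--Selberg integral]{The Euler factors and the residue term of a Rankin--Selberg integral of three Hermitian cusp forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K=\Q(i)$. Let $F,G$ be Hermitian cuspidal eigenforms of degree $2$, with $F$ in the Maass space, and let $h$ be an elliptic cuspidal eigenform, all of weight $k\equiv0\pmod4$. Bouganis and Psyroukis wrote the integral of a restricted Eisenstein series against these forms as a Dirichlet series plus a residue term. At inert primes they matched the series with the twist by $h$ of the degree six $L$-function of $G$, and they asked whether this persists at split primes. We evaluate the series in closed form at every prime, including $2$. The answer is negative at every split prime, where the degree eight standard $L$-function of $G$ also enters. We give a modified series which does represent the twisted $L$-function at all primes. We then prove that the residue term is not identically zero whenever the series is not, and that for $G=F$ neither of them continues meromorphically to $\CC$.
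\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Kohnen and Skoruppa showed in \cite{KS} that the spinor $L$-function of a Siegel eigenform $G$ of degree two can be recovered by pairing the Fourier--Jacobi coefficients of $G$ with those of a Maass lift $F$. Heim, in \cite{Heim}, brought an elliptic eigenform $h$ into this construction. He integrated an Eisenstein series of degree five against $F$, $G$ and $h$, and obtained the spinor $L$-function twisted by $h$. For Hermitian forms of degree two over $K=\Q(i)$, the counterpart of the first result is due to Gritsenko \cite{Gr}, and it concerns an $L$-function of degree six.

The Hermitian version of Heim's integral was studied by Bouganis and Psyroukis in \cite{BP}. They showed that it unfolds to a Dirichlet series $D_{F,G,h}(s)$ and a residue term $R_{F,G,h}(s)$, which has no symplectic analogue. They proved that $D_{F,G,h}$ has an Euler product, and that at an inert prime its factor is that of the degree twelve function $L(s,G\otimes h)$, up to terms independent of $G$. They left open whether this holds at split primes, and they did not treat the prime $2$ or the residue term. Their later paper \cite{BP2} concerns the untwisted series over other fields. Different integrals for the degree twelve $L$-function are given in \cite{GPSR} and, for generic forms, in \cite{CG}. To our knowledge, the three points above have remained open.

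Let us describe our results. Put $u=s+(k-3)/2$, and let $f$ be the elliptic form whose Maass lift is $F$. In Theorem \ref{main} we prove that
\[
D_{F,G,h}(s)=4\langle\phi_1,\psi_1\rangle\,\frac{L(2k+s-4,G\otimes h)}{L_K(k+s-2,f)}\prod_pC_p(p^{-u}),
\]
where $\phi_1,\psi_1$ are the first Fourier--Jacobi coefficients of $F,G$, and $C_p$ is an explicit rational function for every prime $p$. The assumption of \cite{BP} that the Fourier coefficients are real is not needed. At a split prime, $C_p$ never has the shape that it has at inert primes. It depends on $G$, and apart from explicit coincidences it has a pole at each pole of the standard Euler factor of $G$ (Corollary \ref{negative}). Thus the question of \cite{BP} has a negative answer. In Theorem \ref{repaired} we modify the series so that it equals the degree twelve $L$-function divided by the symmetric square $L$-function of $h$, with no exceptional prime.

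One might hope that the residue term vanishes, or that it corrects the split factors. We show that neither happens. Suppose that $D_{F,G,h}$ is not identically zero. Then $R_{F,G,h}$ is not identically zero, and the integral divided by its Gamma factor is not a Dirichlet series (Theorem \ref{residue}). If $G$ has the same eigenvalues as $F$, then neither $D_{F,G,h}$ nor $R_{F,G,h}$ continues meromorphically beyond $\re(s)=2-k/2$, although the integral does (Theorem \ref{boundary}). We do not prove this last statement for other $G$, and we do not determine the single value $R_{F,G,h}(0)$.

Our main tool is a formula for each individual term of the series in terms of Weyl characters (Theorem \ref{explicit}). It is of the kind known for Whittaker--Shintani functions, see \cite{KMS,Boi}. We prove it directly in the parabolic Hecke ring, using the factorisations of \cite{Gr,BP} at odd primes. The proof of Theorem \ref{boundary} follows the method of Estermann, Kurokawa and Moroz \cite{Es,Ku,Mo}, with the symmetric power functoriality of Newton and Thorne \cite{NT} as input.

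\begin{notation}
We write $\OK=\Z[i]$, $N$ for the norm, $\chi$ for the quadratic character of $K$, and $e(z)=e^{2\pi iz}$. For a matrix $M$ we put $M^*=\overline M^t$. A prime ideal above the rational prime $p$ is denoted by $\p=(\vp)$, and $d\in\{1,2\}$ is defined by $N(\p)=p^d$. Non-zero elements of $\OK$ modulo units are identified with ideals. Throughout, $u=s+(k-3)/2$.
\end{notation}

\section{Preliminaries}

We keep the setting of \cite[Sections 2--4]{BP}. Thus $\Gamma_n$ is the Hermitian modular group of degree $n$, $S_n^k$ is its space of cusp forms of weight $k\equiv0\pmod 4$, and $\Gamma_{1,1}\subset\Gamma_2$ consists of the matrices with last row $(0,0,0,*)$. The Hecke ring $H^2=\bigotimes_pH_p^2$ of $\Gamma_2$ is regarded as a subring of the Hecke ring $H^{1,1}$ of $\Gamma_{1,1}$.

We fix non-zero $H^2$-eigenforms $F,G\in S_2^k$, where $F$ is the Maass lift of the normalised eigenform $f=\sum a_f(n)e(n\tau)\in S_{k-1}(\Gamma_0(4),\chi)$. We also fix a normalised eigenform $h=\sum a_ne(n\tau)\in S_1^k$, so that $k\geq12$. For $Z=\left(\begin{smallmatrix}\tau&z_1\\z_2&\omega\end{smallmatrix}\right)$ write
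\[
F=\sum_{m\geq1}\tilde\phi_m,\qquad G=\sum_{m\geq1}\tilde\psi_m,\qquad \tilde\phi_m(Z)=\phi_m(\tau,z_1,z_2)e(m\omega),
\]
and similarly for $\tilde\psi_m$. Functions such as $\tilde\phi_m$ are called $P$-forms of index $m$. Their Petersson product over $\Gamma_{1,1}\backslash\mathbb H_2$ is written $\langle\ ,\ \rangle_{\mathcal A}$. It is related to the product of Jacobi forms by $\langle\phi_m,\psi_m\rangle=\beta_km^{k-3}\langle\tilde\phi_m,\tilde\psi_m\rangle_{\mathcal A}$, where $\beta_k=(4\pi)^{k-3}/\Gamma(k-3)$.

\begin{defn}
With $(\phi|U_l)(\tau,z_1,z_2)=\phi(\tau,\bar lz_1,lz_2)$, we put
\begin{equation}\label{D}
D_{F,G,h}(s)=4\sum_{l,\varepsilon}\sum_{m\geq1}\frac{\langle\phi_m|U_l,\psi_{mN(l)}\rangle\,a_{mN(\varepsilon)}}{N(l)^{k+s-3}N(\varepsilon)^{k+s-1}m^{2k+s-4}},
\end{equation}
where $l,\varepsilon$ run over the pairs of coprime non-zero ideals of $\OK$.
\end{defn}

The doubling method reduces the integral of degree five to
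\[
I(s)=\big\langle\big\langle E^k_{3,2}(\diag(W,Z),F;s),G(Z)\big\rangle,h(W)\big\rangle .
\]
Here $E^k_{3,2}$ is the Klingen Eisenstein series
\begin{equation}\label{eis}
E^k_{3,2}(\mathcal Z,F;s)=\sum_{M\in C_{3,2}\backslash\Gamma_3}F(M\langle\mathcal Z\rangle_*)\,j(M,\mathcal Z)^{-k}\left(\frac{\det\im M\langle\mathcal Z\rangle}{\det\im M\langle\mathcal Z\rangle_*}\right)^s,
\end{equation}
and the lower star denotes the lower right $2\times2$ block. A coset is determined by the fourth row of $M$. This row is an isotropic vector $v_1+v_2\in K^2\oplus K^4$, decomposed according to the variables $W$ and $Z$. The residue term $R_{F,G,h}(s)$ is the contribution to $I(s)$ of the cosets for which $v_1$ is not isotropic. By \cite[Theorem 4.6]{BP}, for $\re(s)$ large,
\begin{gather}
I(s)=\mathcal G(s)D_{F,G,h}(s)+R_{F,G,h}(s),\label{unfold}\\
\mathcal G(s)=\frac{\Gamma(2k+s-4)\Gamma(k+s-3)\Gamma(k+s-1)}{(4\pi)^{2k+s-4}\,\Gamma(2k+2s-4)}.\nonumber
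\end{gather}
The function $I(s)$ is meromorphic on $\CC$, by the theory of Eisenstein series \cite[Chapter IV]{MW}.

\section{Hecke Rings and $L$-functions}\label{hecke}

\subsection{Normalised operators}
We let a similitude $M$ act by
\[
(\Phi|M)(Z)=\det(M)^{k/2}j(M,Z)^{-k}\Phi(M\langle Z\rangle).
\]
This differs from the action in \cite{BP} by the character $\det(M)^{k/2}\mu(M)^{4-2k}$, where $\mu$ is the factor of similitude. That character is trivial on $\Gamma_2$, so all relations in the Hecke rings remain valid. Scalars now act trivially, and the adjoint $X^*$ of a double coset $X$ is the double coset of the inverse.

Let $\Lambda_-(l)$ be the double coset of $\diag(l,N(l),l,1)$, and let $T_-(m)$ be the index raising operator attached to the classical $T(m)$, as in \cite[Definition 3.7]{BP}. We put
\[
\hx(l)=N(l)^{-3/2}\Lambda_-(l),\qquad \hy(m)=m^{-2}T_-(m).
\]
These operators commute. The map $\hx$ is completely multiplicative, $\hy$ is multiplicative, and
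\begin{equation}\label{rec}
\sum_{m\geq0}\hy(p^m)Y^m=\big(1-\hy(p)Y+\hx(p)Y^2\big)^{-1}.
\end{equation}
Their adjoints divide the index by $N(l)$ and by $m$, and give zero if the quotient is not an integer.

The Maass relation reads $\tilde\phi_m=m\,\ph|\hy(m)$, and $U_l$ acts as $N(l)^{(3-k)/2}\hx(\bar l)$. Put $b(n)=n^{(1-k)/2}a_n$ and $\LL_G(\Phi)=\beta_k\sum_m\langle\Phi,\tilde\psi_m\rangle_{\mathcal A}$. Then $\LL_G(\ph)=\langle\phi_1,\psi_1\rangle$. After conjugating $l$ and $\varepsilon$, equation \eqref{D} becomes
\begin{equation}\label{Dnorm}
D_{F,G,h}(s)=4\sum_{l,\varepsilon,m}\LL_G\big(\ph|\hx(l)\hy(m)\big)\,\frac{b(mN(\varepsilon))}{(mN(l))^{u}N(\varepsilon)^{u+1}}.
\end{equation}

\begin{defn}
A \emph{$p$-eigenfunctional} is a linear form $\LL$ on the finite sums of cuspidal $P$-forms such that $\LL(\Phi|T)=\lambda_G(T)\LL(\Phi)$ for all $T\in H_p^2$, where $G|T=\lambda_G(T)G$.
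\end{defn}

Since $G|T^*=\overline{\lambda_G(T)}G$, the form $\LL_G$ is a $p$-eigenfunctional for every $p$.

\subsection{Satake parameters}
For each $p$ we attach to $G$ a diagonal matrix $A_p$ and a polynomial $Q_p$. Let $T_p$ and $T_\vp$ be the $\Gamma_2$-double cosets of $\diag(1,1,p,p)$ and $\diag(1,\vp,p,\vp)$, the latter for split $p$. Let $Q^{(2)}_{p,G}$ be Gritsenko's polynomial \cite[Definition 3.6]{BP}.
\begin{itemize}
\item If $p$ is inert, $A_p=\diag(x_1,x_2,x_2^{-1},x_1^{-1})\in\mathrm{Sp}_4(\CC)$ is given by $\det(1-A_pY)=Q^{(2)}_{p,G}(p^{2-k}Y)$. We put $Q_p(Y)=(1-Y^2)\det(1-A_pY)$.
\item If $p=\vp\vb$ splits, let $e_\vp,e_p,e_{\vb}$ be the eigenvalues of $p^{-3/2}T_\vp$, $p^{-2}T_p$, $p^{-3/2}T_{\vb}$ on $G$. Define $A_p=\diag(x_1,\dots,x_4)\in\SL_4(\CC)$ by
\[
Z_\vp(t):=\det(1-A_pt)=1-e_\vp t+e_pt^2-e_{\vb}t^3+t^4 .
\]
Then $Z_{\vb}(t)=\det(1-A_p^{-1}t)$, and $(Z_\vp Z_{\vb})^{-1}$ is the standard Euler factor of $G$. We put $Q_p(Y)=\prod_{i<j}(1-x_ix_jY)=Q^{(2)}_{p,G}(p^{2-k}Y)$.
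\item If $p=2$, let $2^{3/2}\hE$ (respectively $4\hE'$) be the sum of the $\Gamma_2$-cosets of integral matrices with $\mu=2$ and odd (respectively even) rank modulo $1+i$. Let $e,e'$ be the eigenvalues of $\hE,\hE'$ on $G$. Define $A_2=\diag(x_1,x_2,x_2^{-1},x_1^{-1})\in\mathrm{Sp}_4(\CC)$ by
\[
e=\tr A_2,\qquad e'=1+(x_1+x_1^{-1})(x_2+x_2^{-1}),
\]
and put $Q_2(Y)=(1-Y)\prod_{\pm,\pm}(1-x_1^{\pm1}x_2^{\pm1}Y)$.
\end{itemize}
For $h$ we write $H(t)=1-b(p)t+t^2=(1-\alpha t)(1-\alpha^{-1}t)$, suppressing $p$.

\begin{defn}
We put $P_p(t)=Q_p(\alpha t)Q_p(\alpha^{-1}t)$ and
\[
L(s,G\otimes h)=\prod_pP_p\big(p^{(3k-5)/2-s}\big)^{-1}.
\]
\end{defn}

Thus $L(2k+s-4,G\otimes h)=\prod_pP_p(p^{-u})^{-1}$. The elementary factors $1-Y^2$ and $1-Y$ at non-split primes are those of Langlands. Gritsenko chooses other ones, which affects only terms independent of $G$ at these primes.

We turn to $F$. For odd $p$, define $\gamma_1,\gamma_2$ by $\gamma_1+\gamma_2=p^{1-k/2}a_f(p)$ and $\gamma_1\gamma_2=\chi(p)$, and put $a=p^{-d/2}(\gamma_1^d+\gamma_2^d)$. For $p=2$, let $3a$ be the eigenvalue of $\hE$ on $F$. In all cases we put
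\[
S_p(T)=1-aT+p^{-d}T^2,\qquad L_K(s,f)=\prod_p\prod_{\p\mid p}S_p\big(N(\p)^{(k-1)/2-s}\big)^{-1}.
\]
At odd primes, $L_K(s,f)$ has the Euler factors of $L(s,f)L(s,f\otimes\chi)$.

\section{The Dirichlet Series and Weyl Characters}\label{weyl}

Fix $p$, and regard the $x_i$ as coordinates on the diagonal torus of $\mathrm{Sp}_4$ or $\SL_4$. Let $\W$ be the linear form on Laurent polynomials which sends a monomial $x^\lambda$ to the value at $A_p$ of Weyl's quotient
\[
\sum_w\operatorname{sgn}(w)x^{w(\lambda+\rho)}\Big/\sum_w\operatorname{sgn}(w)x^{w\rho},
\]
whether or not $\lambda$ is dominant. We apply $\W$ to power series coefficientwise. We shall use two consequences of Weyl's character formula. A Weyl-invariant factor may be taken out of $\W$ and evaluated at $A_p$. An irreducible character of a standard Levi subgroup has the same image under $\W$ as its highest weight.

Define monomials $\xi_\p,\eta,\eta'$ as follows.
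\[
\begin{array}{l|c|c|c}
&\xi_\p&\eta&\eta'\\\hline
p\text{ inert}&x_1x_2&x_1&x_2\\
p\text{ split}&\xi_\vp=x_1,\ \ \xi_{\vb}=x_4^{-1}&x_1x_2&x_1x_3\\
p=2&x_1&x_1x_2&x_1x_2^{-1}
\end{array}
\]
The $\xi_\p$ and $\eta$ are the fundamental weights. Let $\mathcal R_p$ be the polynomial ring in the symbols $\hy(p)$ and $\hx(\p)$, $\p\mid p$. Let $\iota$ be the substitution $\hx(\p)\mapsto\xi_\p$, $\hy(p)\mapsto\eta+\eta'$. For $X\in\mathcal R_p$ we put
\[
c_p(X)=\W\Big(\iota(X)\prod_{\p\mid p}S_p(\xi_\p^{-1})\Big).
\]

\begin{theorem}\label{explicit}
For every prime $p$, every $p$-eigenfunctional $\LL$ and every $X\in\mathcal R_p$, we have
\[
\LL(\ph|X)=c_p(X)\,\LL(\ph).
\]
\end{theorem}

This is proved in Sections \ref{inert}--\ref{ram}. We first sum the series formed with the numbers $c_p(X)$. In the rest of this section, $l=\prod\p^{l_\p}$ and $\varepsilon$ are ideals supported above $p$. We write $N(l)=p^{|l|}$, $\xi^l=\prod\xi_\p^{l_\p}$ and $T^l=\prod T_\p^{l_\p}$, for indeterminates $T_\p$.

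\begin{lemma}\label{telescope}
We have
\begin{equation}\label{ysum}
\sum_{m\geq0}c_p(\hy(p^m))Y^m=\frac{1-Y^2}{Q_p(Y)}\prod_{\p\mid p}\big(1-(Y/p)^d\big),
\end{equation}
and
\begin{equation}\label{tel}
\sum_{(l,\varepsilon)=1}\sum_{m\geq0}c_p\big(\hx(l)\hy(p^m)\big)T^lY^m(Y/p)^{|\varepsilon|}=\prod_{\p\mid p}S_p(T_\p)\sum_{l}\sum_{m\geq0}\W(\xi^l\eta^m)T^lY^m .
\end{equation}
\end{lemma}
\begin{proof}
In each case $\iota(\hx(p))=\eta\eta'$. By \eqref{rec}, $\iota(\hy(p^m))=\sum_{i=0}^m\eta^i\eta'^{\,m-i}$. This is an irreducible character of the Levi subgroup whose Weyl group fixes the $\xi_\p$. Hence
\[
c_p\big(\hx(l)\hy(p^m)\big)=\W\Big(\xi^l\eta^m\prod_{\p\mid p}S_p(\xi_\p^{-1})\Big).
\]
Fix $\p$. Let $\xi$ be any integral power of $\xi_{\bar\p}$ if $p$ splits, and let $\xi=1$ otherwise. Put $\theta_n=\sum_{m\geq0}\W(\xi\,\xi_\p^n\eta^m)Y^m$. The simple root belonging to $\xi_\p$ is $\xi_\p^2\eta^{-d}$. Reflecting in it, and using $\W(\xi\eta^{-j})=0$ for $1\leq j\leq d$, we get
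\[
\theta_{-1}=0,\qquad\theta_{-2}=-Y^d\theta_0 .
\]
Inserting the factor $S_p(\xi_\p^{-1})$ replaces $\theta_n$ by $\theta_n'=\theta_n-a\theta_{n-1}+p^{-d}\theta_{n-2}$. Therefore
\[
\theta_0'=\big(1-(Y/p)^d\big)\theta_0,\qquad\sum_{n\geq0}\theta'_nT_\p^n=S_p(T_\p)\sum_{n\geq0}\theta_nT_\p^n-(Y/p)^d\theta_0 .
\]
The terms with $\p\mid\varepsilon$ contribute $\theta_0'\sum_{j\geq1}(Y/p)^{dj}=(Y/p)^d\theta_0$, which cancels the last term. Applying this to each $\p\mid p$ in turn proves \eqref{tel}. The formula for $\theta_0'$ gives \eqref{ysum}, because $\sum_m\W(\eta^m)Y^m=(1-Y^2)/Q_p(Y)$. Indeed, $\W(\eta^m)$ is a trace on the $m$th symmetric power if $p$ is inert, and on the harmonic polynomials of degree $m$ in six or five variables otherwise.
\end{proof}

\begin{defn}
We put
\[
\Xi_p(t)=\sum_{l}\sum_{m\geq0}\W(\xi^l\eta^m)\,b(p^m)\,t^{|l|+m},\qquad C_p(t)=P_p(t)\,\Xi_p(t),
\]
and we write $\Xi_p^\flat$ for the part of $\Xi_p$ in which $l=(p^n)$, $n\geq0$.
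\end{defn}

Every $l$ is uniquely a power of $p$ times an ideal not divisible by $p$. So Cauchy's identity in two variables gives
\begin{equation}\label{cauchy}
\Xi_p^\flat(t)=\W(\Omega),\qquad\Xi_p(t)=\sum_{p\nmid l}\W(\xi^l\Omega)\,t^{|l|},\qquad\Omega=\frac1{H(\eta t)H(\eta't)} .
\end{equation}

We end with a first case of Theorem \ref{explicit}. Suppose that $\mathsf Q\in H_p^2[Y]$ factors as $\mathsf Q_-\mathsf B\mathsf Q_+$ in $H^{1,1}[Y]$, with $\mathsf Q_-(0)=1$. Then every $p$-eigenfunctional satisfies
\begin{equation}\label{principle}
\lambda_G(\mathsf Q)\,\LL(\Phi|\mathsf Q_-^{-1})=\LL(\Phi|\mathsf B\mathsf Q_+).
\end{equation}

\begin{lemma}\label{ycase}
Theorem \ref{explicit} holds if $p$ is odd and $X$ is a polynomial in $\hy(p)$.
\end{lemma}
\begin{proof}
Gritsenko's polynomial has a factorisation with $\mathsf Q_-=1-\hy(p)Y+\hx(p)Y^2$ and $\mathsf Q_+=\mathsf Q_-^*$. On forms of index one, its middle factor acts as $1-Y^2/p^2$ if $p$ is inert, and as $(1-Y/p)^2(1-Y^2)$ if $p$ splits. See \cite[Proposition 3.2]{Gr} and \cite[Propositions 5.4 and 6.6]{BP}. Since $\ph|\mathsf Q_+=\ph$, the Lemma follows from \eqref{principle}, \eqref{rec} and \eqref{ysum}.
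\end{proof}

\section{Inert Primes}\label{inert}

Here we recover the result of \cite{BP} in the form needed later. Let $p$ be inert, and write $\hx=\hx(p)$, $\hy=\hy(p)$.

\begin{proof}[Proof of Theorem \ref{explicit} for inert $p$]
The relations in the proof of \cite[Proposition 5.3]{BP} give $p^{-2}T_p=\hy+\hy^*$ and $\hx\hy^*=\hy$. Hence $X\mapsto\LL(\ph|X)$ vanishes on the ideal generated by $\hx\hy+\hy-\tr(A_p)\hx$. So does $c_p$, since
\[
\iota(\hx\hy+\hy)=(x_1+x_2+x_1^{-1}+x_2^{-1})\,\iota(\hx).
\]
Modulo this ideal, $\mathcal R_p$ is spanned by the powers of $\hx$ and the powers of $\hy$. The latter are covered by Lemma \ref{ycase}.

By \cite[Proposition 5.3]{BP}, the Hecke polynomial with eigenvalue $\prod(1-x_1^{\pm1}x_2^{\pm1}T)$ factors as $(1-\hx T)\mathsf B(1-\hx^*T)$. By the discussion preceding \cite[Lemma 5.6]{BP} and by \cite[Proposition 5.12]{BP}, $\ph|\mathsf B=(1+T)S_p(T)\ph$. So \eqref{principle} gives
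\[
\sum_{n\geq0}\LL(\ph|\hx^n)T^n=\frac{(1+T)S_p(T)}{\prod(1-x_1^{\pm1}x_2^{\pm1}T)}\LL(\ph)=S_p(T)\sum_{n\geq0}\W(\xi_\p^n)T^n\cdot\LL(\ph).
\]
As $\W(\xi_\p^{-1})=\W(\xi_\p^{-2})=0$, the right side is $\sum_nc_p(\hx^n)T^n\cdot\LL(\ph)$.
\end{proof}

\begin{proposition}\label{Cinert}
If $p$ is inert, then $C_p(t)=P_p(t)\Xi_p^\flat(t)=(1-t^2)H(t)H(-t)$.
\end{proposition}
\begin{proof}
By \eqref{cauchy}, both functions equal $H(t)H(-t)\,\W\big(H(t/x_1)H(t/x_2)\big)$. For $0\leq i,j\leq2$, the only non-zero values of $\W(x_1^{-i}x_2^{-j})$ are $\W(1)=1$ and $\W(x_2^{-2})=-1$.
\end{proof}

\begin{remark}
This agrees with \cite[Theorem 5.13]{BP}, where $Y$ is to be read as $p^{3-k-2s}=p^{-2u}$, the value used in the proof given there.
\end{remark}

\section{Split Primes}\label{split}

Let $p=\vp\vb$ be split, and write $\hx=\hx(\vp)$, $\hz=\hx(\vb)$, $\hy=\hy(p)$.

\subsection{Hecke operators}
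Let $p^{3/2}\hT_\vp$ and $p^2\hw$ be the $\Gamma_{1,1}$-double cosets of $\diag(1,\vp,p,\vp)$ and $\diag(\vb,\vp,\vb,\vp)$. In our normalisation, \cite[Proposition 6.2 and Table 1]{BP} give
\begin{equation}\label{splitrel}
p^{-3/2}T_\vp=\hx+\hT_\vp+\hz^*,\qquad\hx\hT_\vp=\hy,\qquad\hz\hz^*=1,\qquad\hy\hz^*=\hT_{\vb},
\end{equation}
and $\hz$ commutes with $\hT_\vp$ and $\hw$. By \cite[Proposition 6.4]{BP}, the Hecke polynomial with eigenvalue $Z_\vp(T)$ factors as
\begin{equation}\label{splitfac}
(1-\hx T)(1-\hT_\vp T+\hw T^2)(1-\hz^*T).
\end{equation}
Finally, $\ph|\hw=p^{-1}\ph$ and $\ph|\hT_\vp=a\ph$, by \cite[Lemma 6.9 and the proof of Proposition 6.20]{BP}. All these statements remain true when $\vp$ and $\vb$ are exchanged.

\begin{proof}[Proof of Theorem \ref{explicit} for split $p$]
Multiply the first relation in \eqref{splitrel}, and its conjugate, on the left by $\hx\hz$. We find that $X\mapsto\LL(\ph|X)$ vanishes on the ideal generated by
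\[
\hz\hy+\hx^2\hz+\hx-e_\vp\hx\hz,\qquad\hx\hy+\hx\hz^2+\hz-e_{\vb}\hx\hz .
\]
So does $c_p$, because $\iota(\hz\hy+\hx^2\hz+\hx)=(\sum x_i)\iota(\hx\hz)$ and $\iota(\hx\hy+\hx\hz^2+\hz)=(\sum x_i^{-1})\iota(\hx\hz)$. By induction on the degree in $\hy$, the quotient of $\mathcal R_p$ by this ideal is spanned by the $\hy^m$ and the $\hx^i\hz^j$. Lemma \ref{ycase} covers the former.

For the latter, apply \eqref{principle} to \eqref{splitfac} and $\Phi=\ph|(1-\hz T')^{-1}$. The middle factor multiplies $\Phi$ by $S_p(T)$, and $\Phi|\hz^*=T'\Phi$. The conjugate factorisation gives $Z_{\vb}(T')\LL(\Phi)=S_p(T')\LL(\ph)$. Thus
\[
\sum_{i,j\geq0}\LL(\ph|\hx^i\hz^j)T^iT'^j=S_p(T)S_p(T')\,\frac{1-TT'}{Z_\vp(T)Z_{\vb}(T')}\,\LL(\ph).
\]
By Pieri's rule, the fraction equals $\sum_{i,j\geq0}\W(x_1^ix_4^{-j})T^iT'^j$. Moreover $\W(x_1^ix_4^{-j})=0$ if $i$ or $j$ lies in $\{-1,-2\}$. So the right side is $\sum_{i,j}c_p(\hx^i\hz^j)T^iT'^j\cdot\LL(\ph)$.
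\end{proof}

\subsection{Calculation of the Dirichlet series}
We define
\[
\kappa_\vp(y,w)=(1-y^2)(1+yw^2)+yw(ye_\vp-e_{\vb}),
\]
and $\kappa_{\vb}$ by exchanging $e_\vp$ and $e_{\vb}$.

\begin{theorem}\label{Csplit}
If $p$ splits, then $P_p(t)\Xi_p^\flat(t)=(1-t^2)H(t)H(-t)$ and
\begin{equation}\label{Cp}
C_p(t)=\frac{\kappa_\vp(\alpha t,t)\,\kappa_\vp(\alpha^{-1}t,t)}{Z_\vp(t)}+\frac{\kappa_{\vb}(\alpha t,t)\,\kappa_{\vb}(\alpha^{-1}t,t)}{Z_{\vb}(t)}-(1+t^2)H(t)H(-t).
\end{equation}
\end{theorem}
\begin{proof}
By \eqref{cauchy},
\begin{equation}\label{three}
\Xi_p=\sum_{n\geq0}\W(x_1^n\Omega)t^n+\sum_{n\geq0}\W(x_4^{-n}\Omega)t^n-\W(\Omega).
\end{equation}
Cauchy's identity gives $\Omega=\sum_\lambda s_\lambda(\alpha t,\alpha^{-1}t)\,x_1^{\lambda_1+\lambda_2}s_\lambda(x_2,x_3)$, where $\lambda$ has at most two parts and $s_\lambda$ is the Schur polynomial. In $\W(x_1^n\Omega)$ we may replace $s_\lambda(x_2,x_3)$ by $s_\lambda(x_2,x_3,x_4)$, since both may be replaced by $x_2^{\lambda_1}x_3^{\lambda_2}$. This turns $\Omega$ into $\prod_{j=2}^4H(x_1x_jt)^{-1}$. As $x_1x_2x_3x_4=1$, it follows that
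\[
P_p(t)\,\W(x_1^n\Omega)=\W\Big(x_1^n\prod_{j=2}^4H\big(t/(x_1x_j)\big)\Big).
\]
With $e_\vp=\sum x_i$ and $e_{\vb}=\sum x_i^{-1}$, we have
\begin{equation}\label{kappa}
\prod_{j=2}^4\Big(1-\frac y{x_1x_j}\Big)=1-\frac y{x_1}\Big(e_{\vb}-\frac1{x_1}\Big)+\frac{y^2}{x_1}(e_\vp-x_1)-\frac{y^3}{x_1^2}=\kappa_\vp(y,x_1^{-1}).
\end{equation}
Write $\kappa_\vp(\alpha t,w)\kappa_\vp(\alpha^{-1}t,w)=\sum_{i=0}^4k_iw^i$. The $k_i$ are Weyl-invariant, with $k_0=H(t)H(-t)$ and $k_4=t^2k_0$. Hence $P_p\W(x_1^n\Omega)=\sum_ik_i\W(x_1^{n-i})$. Now
\[
\sum_{n\geq0}\W(x_1^n)t^n=\frac1{Z_\vp(t)},\qquad\W(x_1^{-1})=\W(x_1^{-2})=\W(x_1^{-3})=0,\qquad\W(x_1^{-4})=-1 .
\]
We obtain $P_p\W(\Omega)=k_0-k_4$, which is the first claim, and
\[
P_p\sum_{n\geq0}\W(x_1^n\Omega)t^n=\frac{\kappa_\vp(\alpha t,t)\kappa_\vp(\alpha^{-1}t,t)}{Z_\vp(t)}-k_4 .
\]
The involution $x_i\mapsto x_{5-i}^{-1}$ fixes $\Omega$ and exchanges $\vp$ with $\vb$, so it gives the second sum in \eqref{three}. Adding the three terms proves \eqref{Cp}.
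\end{proof}

\begin{corollary}\label{negative}
Let $p$ be any split prime.
\begin{enumerate}
\item $C_p(t)=1+(e_\vp+e_{\vb})t+O(t^2)$ at $t=0$, and $C_p(t)\sim t^6$ at infinity. In particular $C_p$ is never equal to $(1-t^2)H(t)H(-t)$ or to $1-t^2$.
\item Every zero $t_0\neq\pm1$ of $Z_\vp Z_{\vb}$ with $P_p(t_0)\neq0$ is a pole of $C_p$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (1) is read off from \eqref{Cp}. For (2) we may assume $t_0=x_1^{-1}$. By \eqref{kappa}, the first numerator in \eqref{Cp} at $t_0$ is a subproduct of $P_p(t_0)$, so the first fraction has a pole there. If $Z_{\vb}(t_0)\neq0$, we are done. Otherwise $x_1x_j=1$ for some $j\neq1$. Then $A_p$ is conjugate to $A_p^{-1}$, and the two fractions are equal.
\end{proof}

\begin{remark}
The branching rule for rectangular partitions shows that
\[
\Xi_p(t)=\sum_{n\geq0}s_{(n,n,n)}(x_1,x_2,x_3,x_4,\alpha,\alpha^{-1})\,t^n .
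\]
This is the equivariant Hilbert series of the Grassmannian of $3$-planes in $\CC^6$. The denominator $P_pZ_\vp Z_{\vb}$ reflects the decomposition of $\bigwedge^3(\CC^4\oplus\CC^2)$ into pieces of dimensions $12$, $4$ and $4$. As a check, for $A_p=1$ and $\alpha=1$ equation \eqref{Cp} gives the known Hilbert series $(1+10t+20t^2+10t^3+t^4)/(1-t)^{10}$.
\end{remark}

\section{The Ramified Prime}\label{ram}

Let $p=2$ and $\vp=1+i$, and write $\hx=\hx(\vp)$, $\hy=\hy(2)$.

\subsection{Hecke operators}
For $l,q,r\in K$ with $r+l\bar q\in\Q$, put
\[
n(l,q,r)=\m{1&0&0&l\\-\bar q&1&\bar l&r\\0&0&1&q\\0&0&0&1}.
\]
Let $2^{3/2}\hT$ be the $\Gamma_{1,1}$-double coset of $\diag(1,\vp,2,\vp)$. Then $\hT^*=\hT$. Let $4\hw$ be the sum of the four cosets $\Gamma_{1,1}\vp\,n(l,q,0)$ with $l,q\in\{0,\vp^{-1}\}$.

\begin{lemma}\label{rel2}
We have $\hE=\hx+\hT+\hx^*$ and $\hE'=\hy+\hw+\hy^*$. Moreover,
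\[
\hx\hx^*=1,\qquad\hx\hT=\hy,\qquad\hx\hy^*=\hT,\qquad\hx\hw=\hx .
\]
\end{lemma}
\begin{proof}
We list the integral matrices $g$ with $\mu=2$ in the parabolic subgroup. Modulo $\Gamma_{1,1}$ on both sides, $g=Mn(l,q,r)$ with $M=\diag(m_1,m_2,m_3,m_4)$ and
\[
(m_1,m_3)\in\{(1,2),(\vp,\vp)\},\qquad(m_2,m_4)\in\{(2,1),(\vp,\vp),(1,2)\}.
\]
If $m_4=1$, then $gM^{-1}$ has the same last column as $g$, so it lies in $\Gamma_{1,1}$. If $m_2=1$, the second row shows in the same way that $M^{-1}g\in\Gamma_{1,1}$. These cases give the double cosets underlying $\hx,\hy,\hx^*,\hy^*$.

Let $M=\diag(1,\vp,2,\vp)$. Then $l$ is integral, and we make it zero by a multiplication on the right. Now $q\in\vp^{-1}\OK$ and $r\in\Q\cap\vp^{-1}\OK=\Z$. So $gM^{-1}=n(0,\vb q,r)\in\Gamma_{1,1}$, and we get $\hT$. Finally let $M=\vp1_4$. Then $l,q,r\in\vp^{-1}\OK$, and a multiplication on the left brings $l,q$ into $\{0,\vp^{-1}\}$. Then $r$ is rational, hence integral, and can be removed. This gives $\hw$. Sorting by the rank modulo $\vp$ proves the formulas for $\hE$ and $\hE'$.

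Conjugation by $M$ multiplies $l,q,r$ by $m_1/m_4$, $m_3/m_4$, $m_2/m_4$. It follows that the double cosets underlying $\hx,\hT,\hx^*,\hy,\hy^*$ consist of $1,6,8,3,24$ cosets. Since $M_0=\diag(\vp,2,\vp,1)$ gives a single coset, its product with the double coset of $M$ is a multiple of the double coset of $M_0M$. Counting cosets gives the multiplicities $8$, $2$, $4$ in the first three products, as required. The last product follows because $M_0n(l,q,0)M_0^{-1}$ is integral for $l,q\in\{0,\vp^{-1}\}$.
\end{proof}

\begin{lemma}\label{act2}
We have $\ph|\hT=a\ph$ and $\ph|\hw=\frac12\ph$.
\end{lemma}
\begin{proof}
Taking adjoints in Lemma \ref{rel2} gives $\hy\hx^*=\hT$. The part of index one of $F|\hE=3aF$ is therefore $\ph|\hT+2\ph|\hy\hx^*=3\ph|\hT$. This proves the first claim.

Write $\ph=\sum A(T)e(\tr TZ)$, with $T=\left(\begin{smallmatrix}n&\delta\\\bar\delta&1\end{smallmatrix}\right)$ and $\delta\in\frac12\OK$. The coefficient $A(T)$ depends only on $\det T$ and $\delta\bmod\OK$. It is invariant under $\delta\mapsto i\delta$, as $4\mid k$. The matrix $n(l,q,0)$ replaces $\delta$ by $\delta-q$, preserves $\det T$, and multiplies the term by $e(\delta\bar l+\bar\delta l-\bar lq)$. Let $\epsilon=1$ if $\delta\in\vp^{-1}\OK$, and $\epsilon=-1$ otherwise. The sum of these factors over $l$ is $1+\epsilon$ for $q=0$, and $1-\epsilon$ for $q=\vp^{-1}$. If $\epsilon=-1$, then $\delta-\vp^{-1}\equiv i\delta\pmod{\OK}$. Hence $\ph|4\hw=2\ph$.
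\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit} for $p=2$]
By Lemma \ref{rel2},
\[
\hx\hE=\hx^2+\hy+1,\qquad\hx\hE'=\hx\hy+\hx+\hT,\qquad\hx^2\hE'=\hx^2\hy+\hx^2+\hy .
\]
So $X\mapsto\LL(\ph|X)$ vanishes on the ideal generated by $\hx^2+\hy+1-e\hx$ and $\hx^2\hy+\hx^2+\hy-e'\hx^2$. The same holds for $c_2$, by the definition of $A_2$. The quotient of $\mathcal R_2$ by this ideal is spanned by $1,\hx,\hy,\hx\hy$. Apply $\LL$ to $\ph|\hE$, $\ph|\hE'$ and $\ph|\hx\hE'$, and use Lemma \ref{act2}. The values on the four generators are then $\LL(\ph)$ times
\[
1,\qquad e-a,\qquad e'-\tfrac12,\qquad ee'-e-ae'.
\]
These are the values of $c_2$. Indeed $\W(x_1)=e$, $\W(\eta)=e'$ and $\W(x_1\eta)=ee'-e$, and the terms with negative exponents were determined in the proof of Lemma \ref{telescope}.
\end{proof}

\subsection{Calculation of the Dirichlet series}
The sum \eqref{cauchy} now has two terms.

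\begin{theorem}\label{Cram}
We have $P_2(t)\Xi_2^\flat(t)=(1-t^2)H(t)H(-t)$ and
\[
C_2(t)=(1-t^2)H(t)\big(H(-t)+et\big).
\]
\end{theorem}
\begin{proof}
With $w=x_1^{-1}$ we have $(1-y/\eta)(1-y/\eta')=(1+y)(1+yw^2)-eyw$. Hence $H(t/\eta)H(t/\eta')=\sum_{i=0}^4k_iw^i$ with Weyl-invariant $k_i$, where
\[
k_0=H(-t),\qquad k_1=-e\,(b(2)t+2t^2),\qquad k_4=t^2k_0 .
\]
Again $\W(w^i)=0$ for $i=1,2,3$, and $\W(w^4)=-1$. Therefore
\[
P_2\W(\Omega)=H(t)(k_0-k_4),\qquad P_2\W(x_1\Omega)=H(t)(ek_0+k_1)=e(1-t^2)H(t).
\]
The Theorem follows, since $\Xi_2=\W(\Omega)+t\W(x_1\Omega)$.
\end{proof}

\section{Euler Product}

We now combine the local results.

\begin{lemma}\label{mult}
If $X=\prod_pX_p$ is a finite product with $X_p\in\mathcal R_p$, then
\[
\LL_G(\ph|X)=\langle\phi_1,\psi_1\rangle\prod_pc_p(X_p).
\]
\end{lemma}
\begin{proof}
Let $p$ be odd and write $X=X_pX'$. The operator $X'$ commutes with $H_p^2$, by \cite[Lemma 7.2]{BP}. So $\Phi\mapsto\LL_G(\Phi|X')$ is a $p$-eigenfunctional, and Theorem \ref{explicit} removes $X_p$. After removing all odd primes in this way, we apply Theorem \ref{explicit} at $2$ to $\LL_G$ itself.
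\end{proof}

\begin{theorem}\label{main}
Let $F,G\in S_2^k$ and $h\in S_1^k$ be Hecke eigenforms, with $k\equiv0\pmod4$, $h$ normalised and $F$ the Maass lift of $f$. For $\re(s)$ large we have
\[
D_{F,G,h}(s)=4\langle\phi_1,\psi_1\rangle\,\frac{L(2k+s-4,G\otimes h)}{L_K(k+s-2,f)}\prod_pC_p(p^{-u}).
\]
Here $C_p(t)=(1-t^2)H(t)H(-t)$ for inert $p$, $C_p$ is given by \eqref{Cp} for split $p$, and $C_2(t)=(1-t^2)H(t)(H(-t)+et)$.
\end{theorem}
\begin{proof}
By Lemma \ref{mult}, the series \eqref{Dnorm} is $4\langle\phi_1,\psi_1\rangle$ times an Euler product. Put $t=p^{-u}$. The factor at $p$ is obtained from the left side of \eqref{tel} by setting $T_\p=t^d$ and replacing $Y^n$ by $b(p^n)t^n$. So it equals $\Xi_p(t)\prod_{\p\mid p}S_p(t^d)$. Now use Proposition \ref{Cinert} and Theorems \ref{Csplit} and \ref{Cram}.
\end{proof}

The extra terms at split primes and at $2$ come from the ideals $l$ which are not generated by a rational integer. They can be removed as follows. Define $a_K(n)$, for ideals $n$, by
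\[
\prod_p\prod_{\p\mid p}S_p(T_\p)^{-1}=\sum_na_K(n)T^n .
\]
Let $D^\flat_{F,G,h}(s)$ be the series \eqref{D} with each term multiplied by $\sum_na_K(n)N(n)^{-u}$, where $n$ runs over the ideals for which $nl$ is generated by a rational integer.

\begin{theorem}\label{repaired}
Under the assumptions of Theorem \ref{main},
\[
D^\flat_{F,G,h}(s)=4\langle\phi_1,\psi_1\rangle\,\frac{L(2k+s-4,G\otimes h)}{L(2k+2s-4,\Sym^2h)}.
\]
\end{theorem}
\begin{proof}
The definition amounts to dividing \eqref{tel} by $\prod_{\p\mid p}S_p(T_\p)$ and keeping the monomials $T^l$ with $l=(p^n)$. So the Euler factor at $p$ is $\Xi_p^\flat(p^{-u})$. For every $p$ we have shown that $P_p\Xi_p^\flat=(1-t^2)(1-\alpha^2t^2)(1-\alpha^{-2}t^2)$.
\end{proof}

\section{The Residue Term}

In this section we assume $\langle\phi_1,\psi_1\rangle\neq0$. By Theorem \ref{main}, this means exactly that $D_{F,G,h}$ is not identically zero.

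\subsection{The two possibilities for $G$}
We use the following form of base change \cite[Theorem A.1]{Shin}. A cohomological cuspidal representation of $\mathrm{GU}(2,2)$ has a base change $\Pi$ to $\GL_4(\A_K)$, compatible with infinitesimal characters and with Satake parameters at the primes where the representation and $K$ are unramified. Moreover, $\Pi$ is an isobaric sum of conjugate self-dual discrete representations. By \cite{MW0}, each summand is a Speh representation $\rho[n]$ with $\rho$ cuspidal. We also use that conjugate self-dual cuspidal representations which are cohomological up to a twist are tempered at their unramified places \cite{Clozel}.

\begin{proposition}\label{dichotomy}
Either $G$ and $F$ have the same Hecke eigenvalues, or the eigenvalues of $A_p$ have absolute value $1$ for every odd $p$.
\end{proposition}
\begin{proof}
Let $\mathbf G$ be the adelic form attached to $G$, with trivial central character, and let $\Pi$ be its base change. The infinitesimal character of $\Pi$ is $\{\pm\frac{k-1}2,\pm\frac{k-3}2\}$, so every summand $\rho[n]$ has $n\leq2$. If every $n$ is $1$, the second alternative holds. Otherwise
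\[
\text{(i)}\ \ \Pi=\rho[2]\qquad\text{or}\qquad\text{(ii)}\ \ \Pi=\lambda[2]\boxplus\rho,
\]
where $\lambda$ is a character, and $\rho$ is an isobaric representation of $\GL_2(\A_K)$ which is unramified and tempered at all odd places.

\emph{A Fourier coefficient.} The form $G$ has a non-zero coefficient at some $T=\left(\begin{smallmatrix}n&\delta\\\bar\delta&1\end{smallmatrix}\right)$ with $4\det T$ odd. Indeed, let $h_\delta$, for $\delta\in\frac12\OK/\OK$, be the theta components of $\psi_1\neq0$. If there were no such $T$, then $h_{1/2}=h_{i/2}=0$, and the transformation law under $\tau\mapsto-1/\tau$ would give $h_0=h_{(1+i)/2}$. These two series have exponents in $\Z$ and in $\frac12+\Z$, so both would vanish.

Fix such a $T$. Then $4\det T\equiv3\pmod4$. The matrices
\[
r=\m{\bar y+\bar x\delta+x\bar\delta&x\\\bar\delta(y-\bar y)-n\bar x&y},\qquad x,y\in K,
\]
form the definite quaternion algebra $B=(-1,-\det T)_\Q$. They satisfy $r^*Tr=\det(r)T$ and $\det r=N(x)\det T+N(y+\bar\delta x)$. The algebra $B$ splits at $2$, so it ramifies at some odd prime $\ell$. The matrix $r$ is integral when $x,y$ are. Taking $x=0$, and then $(x,y)=(2,-2\bar\delta)$, we see that $\det$ maps $U=B_2^\times\cap\GL_2(\OK\otimes\Z_2)$ onto $\Z_2^\times$.

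Evaluate the $T$th Fourier coefficient of $\mathbf G$ at $\diag(r,\det(r)r^{*-1})$. This gives a non-zero $U$-invariant function on $B^\times\A^\times\backslash B^\times(\A)$. Let $\sigma$ be an irreducible automorphic representation on which it has a non-zero projection. For odd $p$, $\sigma_p$ is then a quotient of the Jacquet module $J_p$, twisted by $T$, of the local representation generated by $\mathbf G$.

Let $p$ be split. The local representation is induced from $(\lambda'\circ\det)\otimes\rho'$ on $\GL_2\times\GL_2$. Here $\rho'$ is a character in case (i), and $(\lambda',\rho')=(\lambda_\p,\rho_\p)$ in case (ii). We compute $J_p$ from the three Bruhat cells. The closed cell contributes nothing. Neither does the middle cell, since it requires a Whittaker functional on each factor. The open cell gives $J_p\cong(\lambda'\circ\det)\otimes\rho'$ as a representation of $B_p^\times=\GL_2(\Q_p)$.

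\emph{Case (ii).} Here $\sigma$ is infinite-dimensional. The base change to $K$ of its Jacquet--Langlands transfer agrees with $\lambda\otimes\rho$ at all odd places of degree one. These places determine the pole of a Rankin--Selberg $L$-function at $1$, so the two representations are isomorphic, by the argument of \cite{JS}. But the transfer is square-integrable at $\ell$, and it stays ramified under the unramified base change. As $\lambda\otimes\rho$ is unramified above $\ell$, this case is impossible.

\emph{Case (i).} We claim that for odd $p$ there is a sign $\epsilon_p$ such that $\sigma_p=\epsilon_p^{v_p(\det)}$, and such that $Q_p$ has the reciprocal root $\epsilon_pp$, its other reciprocal roots having absolute value at most $1$. For split $p$ this follows from the computation of $J_p$.

Let $p$ be inert. The central character of $\rho$ is trivial on norms and at infinity, hence on $\A_\Q^\times$. The Satake parameters of $\Pi$ at $p$ are $x_1^{\pm1}x_2^{\pm1}$. So we may take $x_1=\epsilon_pp$ and $|x_2|=1$. The local representation is therefore a constituent of the representation induced from a character
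\[
\diag(A,\mu A^{*-1})\longmapsto\epsilon_p^{v_p(\mu)}\big|N(\det A)/\mu^2\big|^z
\]
of the Siegel parabolic. The twisted Jacquet module of the latter is one-dimensional and comes from the open cell \cite{Karel}. So $B_p^\times$ acts on it by $\epsilon_p^{v_p(\det)}$, and the claim follows.

By strong approximation $\sigma=\omega\circ\det$ for a character $\omega$. It is unramified at odd primes, and also at $2$ because $\det U=\Z_2^\times$. Hence $\omega=1$, and all $\epsilon_p$ equal $1$. By Lemma \ref{mult},
\[
\sum_{m\geq1}\langle\phi_m,\psi_m\rangle m^{-z}=\langle\phi_1,\psi_1\rangle\prod_p\sum_{m\geq0}c_p(\hy(p^m))\,p^{(k-2-z)m}.
\]
By \eqref{ysum}, no factor vanishes at $z=k$, and the factor at an odd prime is $(1-p^{k-1-z})^{-1}(1+O(p^{-2}))$ for $z\geq k$. So the series is unbounded as $z\to k^+$. It is known to have at most a simple pole at $z=k$, with residue proportional to $\langle F,G\rangle$ \cite{RS,Gr}. Thus $\langle F,G\rangle\neq0$, and $F,G$ have the same eigenvalues.
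\end{proof}

\subsection{A natural boundary}
We treat the first possibility by counting the zeros of the split factors.

\begin{theorem}\label{boundary}
Suppose that $G$ has the same Hecke eigenvalues as $F$, for instance $G=F$. Then $D'_{F,G,h}/D_{F,G,h}$ continues meromorphically to $\re(s)>2-k/2$, and its poles accumulate at every point of the line $\re(s)=2-k/2$. Consequently neither $D_{F,G,h}$ nor $R_{F,G,h}$ continues meromorphically to a half-plane $\re(s)>c$ with $c<2-k/2$.
\end{theorem}
\begin{proof}
By Gritsenko's formula \cite[Proposition 3.8]{BP}, for odd $p$ the reciprocal roots of $Q_p$ are $p,1,p^{-1},\gamma_1^2,\gamma_1\gamma_2,\gamma_2^2$. So $L(s,G\otimes h)$ is meromorphic on $\CC$, as is $L_K(s,f)$. It therefore suffices to treat $\mathcal C=\prod_{p>2}C_p(p^{-u})$. Put
\[
w=u-\tfrac12=s+\tfrac k2-2,\qquad T=p^{-w},\qquad q=p^{-1/2},\qquad t=qT .
\]

\emph{Zeros of the local factors.} Let $p$ be split, and let $g=\gamma_1+\gamma_2\in[-2,2]$. By \eqref{splitrel}, the part of index one of $F|p^{-3/2}T_\vp$ is $\ph|(\hT_\vp+p\hT_{\vb})$. Hence $e_\vp=e_{\vb}=(q+q^{-1})g$. Also $e_p=p+p^{-1}+g^2$. Thus
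\[
Z_\vp=Z_{\vb}=(1-gT+T^2)(1-gq^2T+q^4T^2).
\]
In particular $C_p$ is holomorphic for $|T|<1$. By \eqref{Cp}, $Z_\vp C_p$ is a fixed real polynomial in $g,b(p),q,T$, and for $|T|\leq1$
\[
Z_\vp C_p=2-(1-gT+T^2)+O(q)=1+gT-T^2+O(q).
\]
If $|g|\geq\frac12$ and $p$ is large, $C_p$ therefore has a real zero $T_p$ with $\frac13<|T_p|<\frac9{10}$. These primes have positive lower density, since $g^2\leq4$ and, by Rankin--Selberg theory, $g^2$ has mean at least $1$ over the split primes.

Fix a compact interval $J\subset\mathbb R\setminus\{0\}$ of positive length. For each sufficiently large such $p$, choose $w_p$ with $p^{-w_p}=T_p$ and $\im w_p\in J$. The $w_p$ are distinct, because $\im w_p$ is a non-zero integral multiple of $\pi/\log p$. For $p\leq(10/9)^M$, they lie in
\[
\mathcal B_M=\{w:\ 1/M<\re w<1,\ \im w\in J\}.
\]
So $\mathcal B_M$ contains $\gg(10/9)^M/M$ of the points $w_p$.

\emph{Continuation.} For $r=(j,m,m')$ with $j\in\{0,1\}$ and $m,m'\geq0$, put
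\[
r_p=\chi(p)^j\Sym^m\diag(\gamma_1,\gamma_2)\otimes\Sym^{m'}\diag(\alpha,\alpha^{-1}),\qquad L(z,r)=\prod_{p>2}\det(1-r_pp^{-z})^{-1}.
\]
Since $(1+\chi(p))/2$ detects the split primes, the coefficient of $T^n$ in $\log C_p$ is a linear combination, independent of $p$, of terms $q^i\tr r_p$ with $0\leq i,m,m'\leq2n$. The series $\log\det(1-q^iT^nr_p)$ with $i,m,m'\leq2n$ have the same property. By induction on $n$ we find constants $\nu_{n,i,r}$ such that
\[
\log C_p=\sum_{n\leq M}\sum_{i,r}\nu_{n,i,r}\log\det(1-q^iT^nr_p)+\mathcal E_p(T),\qquad\mathcal E_p(T)=O_M(T^{M+1}),
\]
uniformly in $p$ on a fixed small disc. Hence
\begin{equation}\label{logder}
\frac{\mathcal C'}{\mathcal C}(w)=-\sum_{n\leq M}\sum_{i,r}n\,\nu_{n,i,r}\frac{L'}{L}\Big(nw+\frac i2,r\Big)+\sum_{p>2}\frac{\mathrm d}{\mathrm dw}\mathcal E_p(p^{-w}),
\end{equation}
where $i$ is the summation index. The last sum is meromorphic for $\re w>1/M$. Its poles there are exactly the zeros of the $C_p$, since all residues are positive.

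By \cite{NT}, the symmetric powers of $f$ and $h$ are automorphic. So each $L(z,r)$ is a product of Rankin--Selberg $L$-functions with the factor at $2$ removed, and it is meromorphic on $\CC$. Thus \eqref{logder} continues $\mathcal C'/\mathcal C$ to $\re w>1/M$, for every $M$.

The first sum in \eqref{logder} has $O(M^4)$ terms. Their $L$-functions have degree $O(M^2)$, conductor $2^{O(M^2)}$ and archimedean parameters $O(M)$. By \cite[Proposition 5.7]{IK}, they produce at most $M^{O(1)}$ poles in $\mathcal B_M$. These cannot cancel the exponentially many poles $w_p$. So $\mathcal C'/\mathcal C$ has infinitely many poles with $0<\re w<1$ and $\im w\in J$. They can accumulate only on $\re w=0$, and $J$ is arbitrary. The statement about $R_{F,G,h}$ follows from \eqref{unfold}, as $I(s)$ is meromorphic on $\CC$.
\end{proof}

\subsection{Non-vanishing}
For the second possibility we compare Theorem \ref{main} with the functional equation of the Eisenstein series.

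\begin{theorem}\label{residue}
Let $F,G,h$ be as in Theorem \ref{main}, and suppose that $D_{F,G,h}$ is not identically zero. Then $R_{F,G,h}$ is not identically zero. Moreover, $I(s)/\mathcal G(s)$ is not given by a convergent Dirichlet series in any right half-plane.
\end{theorem}
\begin{proof}
Suppose that $R_{F,G,h}=0$. Then $D_{F,G,h}$ is meromorphic on $\CC$. By Theorem \ref{boundary} and Proposition \ref{dichotomy}, the eigenvalues of $A_p$ have absolute value $1$ for all odd $p$. We use the variable $\nu=u-1=s+(k-5)/2$, and write $I_\nu=I(s)$, $\mathcal G_\nu=\mathcal G(s)$.

\emph{The Euler product.} There is a $p_0>2$ such that $\log\Xi_p(t)=d_pt+O(t^2)$, with $|d_p|\leq20$, uniformly for odd $p$ and $|t|\leq1/p_0$. Put
\[
\mathcal X(\nu)=\prod_{p>p_0}\Xi_p(p^{-1-\nu}),\qquad\mathcal Y(\nu)=\zeta(2\nu+1)\mathcal X(\nu).
\]
By Theorem \ref{main}, both are meromorphic on $\CC$. For $\re\nu>0$ they have no zeros or poles, and
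\begin{equation}\label{logbound}
\big|\log|\mathcal Y(\nu)|\big|\ll\log(2+1/\re\nu).
\end{equation}
If $\mathcal X$ has order $m(\tau)$ at $i\tau$, then
\[
-m(\tau)=\lim_{\sigma\to0^+}\frac1{\log(1/\sigma)}\sum_pd_p\,p^{-1-\sigma-i\tau}.
\]
The functions $p\mapsto p^{i\tau}$ are asymptotically orthonormal for the weights $p^{-1-\sigma}/\log(1/\sigma)$. So Bessel's inequality gives $\sum_\tau m(\tau)^2\leq400$. Hence $\mathcal Y$ has finitely many zeros and poles in $\re\nu\geq0$.

\emph{The functional equation.} Call a function \emph{elementary} if it is a finite product of exponentials $c^\nu$, non-zero rational functions of $\nu$ or of some $p^{-\nu}$, and factors $\Gamma(c\nu+c')^{\pm1}$ with $c$ real. Its \emph{weight} is the sum of the numbers $\pm c$ over the Gamma factors. An elementary function $\Theta$ of weight $\mathrm{wt}(\Theta)$ has $O(r)$ zeros and poles in $|\nu|\leq r$. By Stirling's formula and the reflection formula,
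\begin{equation}\label{stirling}
\int_{-\pi/2}^{\pi/2}\log|\Theta(re^{i\theta})|\,\mathrm d\theta=2\,\mathrm{wt}(\Theta)\,r\log r+O(r).
\end{equation}

The section defining \eqref{eis} is spherical at all finite places and has scalar type at infinity. The functional equation of Eisenstein series \cite[IV.1.10]{MW} and the Gindikin--Karpelevich formula \cite{La} therefore give
\[
I_\nu=c_\infty(\nu)c_2(\nu)\,\frac{L^{\mathrm{st}}(\nu,F)\,\zeta(2\nu)}{L^{\mathrm{st}}(\nu+1,F)\,\zeta(2\nu+1)}\,I_{-\nu}.
\]
Here $c_2$ is a rational function of $2^{-\nu}$, and $L^{\mathrm{st}}$ is the standard $L$-function in the unitary normalisation. The parameters found in the proof of Theorem \ref{boundary} show that, up to the factor at $2$,
\[
L^{\mathrm{st}}(\nu,F)=L_K\big(\nu+\tfrac{k-3}2,f\big)L_K\big(\nu+\tfrac{k-1}2,f\big).
\]
To find $c_\infty$, embed the discrete series of $F$ in a principal series. Then $c_\infty$ is a product of five rank one integrals. Four are spherical integrals for $\SL_2(\CC)$, which are rational in $\nu$. The fifth is the integral of weight $k$ for $\SL_2(\mathbb R)$, a constant times
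\[
4^{-\nu}\,\Gamma(2\nu)\big/\big(\Gamma(\nu+\tfrac{1+k}2)\Gamma(\nu+\tfrac{1-k}2)\big).
\]
So $c_\infty$ is elementary of weight $0$. Inserting $I=\mathcal GD_{F,G,h}$ and Theorem \ref{main}, we obtain $\mathcal Y(\nu)=\Theta(\nu)\mathcal Y(-\nu)$, where $\Theta$ is an elementary function of weight $0$ times
\[
\frac{\mathcal G_{-\nu}}{\mathcal G_\nu}\cdot\frac{L_K(\frac{k-3}2+\nu,f)}{L_K(\frac{k+1}2-\nu,f)}\cdot\frac{\zeta(2\nu)}{\zeta(1-2\nu)}.
\]
By the functional equations of $L_K$ and $\zeta$, these three quotients are elementary, of weights $-2$, $-4$ and $-2$. Thus $\mathrm{wt}(\Theta)=-8$.

It follows that $\mathcal Y$ has $O(r)$ zeros and poles in $|\nu|\leq r$. So Jensen's formula gives $\int_0^{2\pi}\log|\mathcal Y(re^{i\theta})|\,\mathrm d\theta=O(r)$. But by \eqref{logbound} and \eqref{stirling}, this integral equals
\[
\int_{-\pi/2}^{\pi/2}\big(2\log|\mathcal Y(re^{i\theta})|-\log|\Theta(re^{i\theta})|\big)\,\mathrm d\theta=16\,r\log r+O(r).
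\]
This contradiction proves the first statement.

\emph{The second statement.} Put $Z_1=W$, $Z_2=Z$ and $Y_j=\im Z_j$, and write $v_j=(c_j,d_j)$ for the components of the fourth row of $M$. The reciprocal of the quotient of determinants in \eqref{eis} is
\[
\sum_{j=1}^2(c_jZ_j+d_j)Y_j^{-1}(c_jZ_j+d_j)^* .
\]
The $j$th summand is non-negative. It exceeds the non-negative number obtained on replacing $Z_j$ by $Z_j^*$ by exactly $2i(c_jd_j^*-d_jc_j^*)$. For the cosets defining $R_{F,G,h}$, these two differences are opposite non-zero integers. So the sum is at least $1$. By absolute convergence at one point, $R_{F,G,h}(s)$ is therefore bounded as $s\to+\infty$. By Stirling's formula,
\[
I(s)/\mathcal G(s)-D_{F,G,h}(s)=R_{F,G,h}(s)/\mathcal G(s)
\]
then decays faster than every exponential. A convergent Dirichlet series with this property is zero, which the first statement excludes.
\end{proof}

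\begin{thebibliography}{99}
\bibitem{Boi} P. Boisseau, \emph{Whittaker--Shintani functions for Fourier--Jacobi models on unitary groups}, preprint.
\bibitem{BP} T. Bouganis and R. Psyroukis, \emph{On a Rankin--Selberg integral of three Hermitian cusp forms}, arXiv:2309.17237. Numbering refers to the version containing the residue term.
\bibitem{BP2} T. Bouganis and R. Psyroukis, \emph{A Fourier--Jacobi Dirichlet series attached to modular forms of $\mathrm{SO}(2,4)$}, arXiv:2510.26403.
\bibitem{CG} A. Cauchi and A. Gutierrez Terradillos, \emph{On periods and $L$-functions for $\GL_4\times\GL_2$}, arXiv:2602.14586.
\bibitem{Clozel} L. Clozel, \emph{Purity reigns supreme}, Int. Math. Res. Not. (2013), 328--346.
\bibitem{Es} T. Estermann, \emph{On certain functions represented by Dirichlet series}, Proc. London Math. Soc. (2) \textbf{27} (1928), 435--448.
\bibitem{GPSR} D. Ginzburg, I. Piatetski-Shapiro and S. Rallis, \emph{$L$ functions for the orthogonal group}, Mem. Amer. Math. Soc. \textbf{128} (1997), no. 611.
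\bibitem{Gr} V. A. Gritsenko, \emph{Jacobi functions and Euler products for Hermitian modular forms}, J. Soviet Math. \textbf{62} (1992), 2883--2914.
\bibitem{Heim} B. Heim, \emph{Pullbacks of Eisenstein series, Hecke--Jacobi theory and automorphic $L$-functions}, Proc. Sympos. Pure Math. \textbf{66}, Part 2 (1999), 201--238.
\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.
\bibitem{JS} H. Jacquet and J. Shalika, \emph{On Euler products and the classification of automorphic forms II}, Amer. J. Math. \textbf{103} (1981), 777--815.
\bibitem{Karel} M. Karel, \emph{Functional equations of Whittaker functions on $p$-adic groups}, Amer. J. Math. \textbf{101} (1979), 1303--1325.
\bibitem{KMS} S. Kato, A. Murase and T. Sugano, \emph{Whittaker--Shintani functions for orthogonal groups}, Tohoku Math. J. \textbf{55} (2003), 1--64.
\bibitem{KS} W. Kohnen and N.-P. Skoruppa, \emph{A certain Dirichlet series attached to Siegel modular forms of degree two}, Invent. Math. \textbf{95} (1989), 541--558.
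\bibitem{Ku} N. Kurokawa, \emph{On the meromorphy of Euler products I, II}, Proc. London Math. Soc. (3) \textbf{53} (1986), 1--47 and 209--236.
\bibitem{La} R. P. Langlands, \emph{Euler Products}, Yale University Press, 1971.
\bibitem{MW0} C. M\oe glin and J.-L. Waldspurger, \emph{Le spectre r\'esiduel de $\GL(n)$}, Ann. Sci. \'Ecole Norm. Sup. \textbf{22} (1989), 605--674.
\bibitem{MW} C. M\oe glin and J.-L. Waldspurger, \emph{Spectral Decomposition and Eisenstein Series}, Cambridge University Press, 1995.
\bibitem{Mo} B. Z. Moroz, \emph{On a class of Dirichlet series associated to the ring of representations of a Weil group}, Proc. London Math. Soc. (3) \textbf{56} (1988), 209--228.
\bibitem{NT} J. Newton and J. Thorne, \emph{Symmetric power functoriality for holomorphic modular forms I, II}, Publ. Math. IH\'ES \textbf{134} (2021), 1--116 and 117--152.
\bibitem{RS} S. Raghavan and J. Sengupta, \emph{A Dirichlet series for Hermitian modular forms of degree $2$}, Acta Arith. \textbf{58} (1991), 181--201.
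\bibitem{Shin} S. W. Shin, \emph{On the cohomological base change for unitary similitude groups}, appendix to W. Goldring, \emph{Galois representations associated to holomorphic limits of discrete series}, Compos. Math. \textbf{150} (2014), 191--228.
\end{thebibliography}
\end{document}
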